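\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\al{\alpha}
\def\Ga{\Gamma}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\esp{{\mathbb E}}
\def\rl{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\G{{\bf \Gamma}}
\def\elaw{\stackrel{d}{=}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Infinite divisibility of modified stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A modified stable distribution is obtained by multiplying a positive $\al$-stable density by a power and by an exponential. Barndorff-Nielsen and Shephard conjectured in 2001 that these distributions are always infinitely divisible, and even self-decomposable. We show that the first assertion is true if and only if $\al\le 2/3$, and the second one if and only if $\al\le 1/2$. We also determine which of these distributions are generalized Gamma convolutions. The proof rests on a zero-free region for the fractional derivatives of the stretched exponential, and on a finite factorization of these derivatives. The same two thresholds are obtained for normal modified stable distributions.
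\end{abstract}

\maketitle

\section{Introduction}

The positive stable random variable $\Z_\al$ with index $\al\in(0,1)$ is defined by $\esp[e^{-\lbd\Z_\al}]=e^{-\lbd^\al}$ for $\lbd\ge 0$. We write $f_\al$ for its density. The modified stable random variable $\X_{\al,\nu,\gamma}$ with parameters $\nu\in\rl$ and $\gamma>0$ has density
$$\frac{x^\nu\, e^{-\gamma x}\, f_\al(x)}{\varphi_\nu(\gamma)}$$
on $(0,\infty)$, where
$$\varphi_\nu(\lbd)\;=\;\int_0^\infty x^\nu\, e^{-\lbd x}\, f_\al(x)\, dx,\qquad \re\lbd>0.$$
The dependence of $\varphi_\nu$ on $\al$ is left implicit. This function is the fractional derivative $(-d/d\lbd)^\nu e^{-\lbd^\al}$, and the Laplace transform of $\X_{\al,\nu,\gamma}$ is $\varphi_\nu(\gamma+\lbd)/\varphi_\nu(\gamma)$.

Up to a scale parameter and a change of notation, this family was introduced by Barndorff-Nielsen and Shephard \cite{BNS} for the modelling of stochastic volatility. It contains the tempered stable distributions, for $\nu=0$, and the generalized inverse Gaussian distributions, for $\al=1/2$. The latter are infinitely divisible (ID) by \cite{BH} and self-decomposable (SD) by \cite{H}. It was conjectured in \cite{BNS} that every modified stable distribution has these two properties. The first one is what is needed to build a L\'evy process from the distribution, and the second one to build a stationary Ornstein-Uhlenbeck process.

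For $\al\le 1/2$, the conjecture follows from the theorem of Bosch and Simon \cite{BS} that $f_\al$ is hyperbolically completely monotone (HCM). Earlier cases of this theorem are due to Bondesson \cite{B92} and Fourati \cite{F}. Indeed, the HCM property is preserved under multiplication by $x^\nu e^{-\gamma x}$, and one has the inclusions
$${\rm HCM}\;\subset\;{\rm GGC}\;\subset\;{\rm SD}\;\subset\;{\rm ID},$$
where GGC is the class of generalized Gamma convolutions - see Chapters 3 and 5 in \cite{B92}. For $\al>1/2$ the density $f_\al$ is not HCM, and as far as we know the conjecture has remained open. There has been recent progress on the powers of $\Z_\al$ in this range - see \cite{W} and the references therein. It uses factorizations into independent random variables, and these do not pass to the weight $x^\nu$ when $\nu\ge\al$, because $\esp[\Z_\al^\nu]$ is then infinite.

In this paper we settle both parts of the conjecture, for every index. The answer for infinite divisibility involves a new threshold.

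\begin{TheoA}
The random variable $\X_{\al,\nu,\gamma}$ is {\em ID} for every $\nu\in\rl$ and $\gamma>0$ if and only if
$$\al\;\le\;2/3.$$
If $\al>2/3$ then, whatever $\gamma>0$, it is {\em ID} for $\nu\le 2$ and it fails to be {\em ID} for every large enough $\nu$.
\end{TheoA}

The threshold comes from the complex zeroes of $\varphi_\nu$. We show that there are none in the right half-plane when $1/2\le\al\le 2/3$. For this we apply Bondesson's hyperbolic change of variables \cite{B92} to an antisymmetric expression built on a representation of $f_\al$ due to Fourati \cite{F}. The absence of zeroes is only a necessary condition for infinite divisibility. To conclude, we factorize $\varphi_\nu$ over finitely many zeroes in the variable $\lbd^\al$, and we check that the singularity of $\varphi_\nu$ at the origin is strong enough to compensate for all of them. When $\al>2/3$, a rescaled limit of $\varphi_\nu^{1/\nu}$ as $\nu\to\infty$ has a branch point with argument $\pi(1-\al)/\al<\pi/2$, and this rules out infinite divisibility.

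Our second result shows that the positive part of Theorem A is out of reach of the usual GGC criteria.

\begin{TheoB}
For every $\al\in(0,1)$ and $\nu\in\rl$, the following are equivalent.

{\em (i)} One has $\al\le 1/2$ or $\nu\le 1$.

{\em (ii)} $\X_{\al,\nu,\gamma}$ is a {\em GGC} for some, or for every, $\gamma>0$.

{\em (iii)} $\X_{\al,\nu,\gamma}$ is {\em SD} for every $\gamma>0$.

\noindent
Moreover, if $\al\in(1/2,2/3]$ and $\nu>1$, there exists $\gamma_{\al,\nu}\in(0,\infty)$ such that $\X_{\al,\nu,\gamma}$ is {\em SD} if and only if $\gamma\ge\gamma_{\al,\nu}$.
\end{TheoB}

The boundary case $\gamma=0$, which makes sense for $\nu<\al$ only, is a GGC by Theorem B and weak convergence. In the last section we transfer both theorems to the normal modified stable distributions of \cite{BNS}, and we give an explicit modified stable distribution which is not ID.

\section{Preliminaries}

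In this section we fix the vocabulary, we treat the easy range of the parameters, and we prove two lemmas for later use.

A positive function $F$ on $(0,\infty)$ is logarithmically completely monotone (LCM) if $-F'/F$ is completely monotone (CM). This class is closed under products, positive powers, and pointwise limits which are positive and finite. A Stieltjes function has the form $a+\int_{[0,\infty)}(\lbd+t)^{-1}U(dt)$ with $a\ge 0$ and $U$ a positive measure. We will use the following facts, which can be found in Chapters 2, 6 and 7 of \cite{SSV}.
\begin{itemize}
\item A non-negative function on $(0,\infty)$ is Stieltjes, resp. complete Bernstein, if and only if it extends holomorphically to $\CC\setminus(-\infty,0]$ with a non-positive, resp. non-negative, imaginary part on the upper half-plane.
\item Finite pointwise limits of Stieltjes functions are Stieltjes. If $S\not\equiv 0$ is Stieltjes, then so are $S(\lbd^\al)$ and $1/(\lbd S(\lbd))$.
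\item The non-zero Stieltjes functions are exactly the functions
\begin{equation}
\label{Expo}
S(\lbd)\;=\;C\,\exp\int_0^\infty\left(\frac{1}{\lbd+t}-\frac{t}{1+t^2}\right)\eta(t)\,dt,\qquad C>0,\quad 0\le\eta\le 1.
\end{equation}
\end{itemize}
We also recall from \cite{Z} that $\esp[\Z_\al^s]=\Ga(1-s/\al)/\Ga(1-s)$ for $s<\al$, and that $xf_\al(x)=W(x^{-\al})$ with the entire function
\begin{equation}
\label{Series}
W(y)\;=\;\sum_{n\ge 1}a_n\,y^n,\qquad a_n\;=\;\frac{(-1)^{n-1}\,\Ga(1+n\al)\,\sin(\pi n\al)}{\pi\, n!}\cdot
\end{equation}
In particular $f_\al(x)\sim a_1x^{-1-\al}$ at infinity with $a_1>0$, so that for every $\nu>\al$,
\begin{equation}
\label{Zero}
\lbd^{\nu-\al}\,\varphi_\nu(\lbd)\;\to\; a_1\,\Ga(\nu-\al)\qquad\mbox{as }\lbd\downarrow 0.
\end{equation}

We begin with the role of the parameter $\gamma$.

\begin{Lemm}
\label{Tilt}
For every $\gamma>0$, the random variable $\X_{\al,\nu,\gamma}$ is {\em ID} if and only if $\varphi_\nu$ is {\em LCM}, that is
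\begin{equation}
\label{Spec}
-\frac{\varphi_\nu'(\lbd)}{\varphi_\nu(\lbd)}\;=\;\int_0^\infty e^{-\lbd x}\,k(dx),\qquad\lbd>0,
\end{equation}
for some positive measure $k$. In this case, it is {\em SD} if and only if $e^{-\gamma x}k(dx)$ has a non-increasing density, and it is a {\em GGC} if and only if $-\varphi_\nu'/\varphi_\nu$ is a Stieltjes function.
\end{Lemm}

\begin{proof}
A probability density $g$ on $(0,\infty)$ is ID if and only if $xg=g*k_0$ for some positive measure $k_0$. The L\'evy measure is then $x^{-1}k_0(dx)$, and $k_0$ has no atom at zero if the support of $g$ starts at zero. The distribution is SD, resp. GGC, if and only if $k_0$ has a non-increasing, resp. CM, density.

Multiplying the convolution equation by $e^{\gamma x}$ and taking Laplace transforms, we see that for $\X_{\al,\nu,\gamma}$ it is equivalent to \eqref{Spec} with $k=e^{\gamma x}k_0$. If $k_0$ has a CM density $\int e^{-xt}U(dt)$, then the finiteness of \eqref{Spec} for all $\lbd>0$ forces $U$ to be carried by $[\gamma,\infty)$. Hence $k_0$ has a CM density if and only if $k$ has one, which gives the last statement.
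\end{proof}

The next proposition is a rather direct consequence of known results.

\begin{Propo}
\label{Easy}
If $\al\le 1/2$ or $\nu\le 1$, then $\X_{\al,\nu,\gamma}$ is a {\em GGC} for every $\gamma>0$.
\end{Propo}

\begin{proof}
The case $\al\le 1/2$ follows from \cite{BS}, as explained in the introduction. The case $\nu=1$ follows from Lemma \ref{Tilt} and $\varphi_1(\lbd)=\al\lbd^{\al-1}e^{-\lbd^\al}$. Suppose $\nu<1$, and let $\G_{t}$ denote a standard Gamma random variable with shape $t$. By Theorem 1 in \cite{B15}, the product of two independent GGC's is a GGC. This applies to
$$\X_{\al,1,\eps}\,\times\left(1+\eps^{-1}\G_{1-\nu}\right)$$
for every $\eps>0$. The Laplace transform of this product is proportional to
$$\int_0^\infty u^{-\nu}e^{-\eps u}\,\varphi_1(\eps+\lbd+\lbd u)\,du,$$
which increases to $\Ga(1-\nu)\lbd^{\nu-1}\varphi_\nu(\lbd)$ as $\eps\downarrow 0$. By log-convexity the logarithmic derivatives also converge, so that
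$$-\frac{\varphi_\nu'(\lbd)}{\varphi_\nu(\lbd)}\;+\;\frac{1-\nu}{\lbd}$$
is a Stieltjes function. The first term is positive, and hence the representing measure has mass at least $1-\nu$ at zero. Therefore $-\varphi_\nu'/\varphi_\nu$ is itself a Stieltjes function.
\end{proof}

From now on we set
$$q\;=\;\frac{\al}{1-\al}\qquad\mbox{and}\qquad\delta\;=\;(1-\al)\,\al^q.$$
The following representation is due to Fourati \cite{F}. We recall the short argument.

\begin{Lemm}
\label{Four}
There exists a non-zero positive measure $\sigma$ on $(0,\infty)$ such that
$$xf_\al(x)\;=\;e^{-\delta x^{-q}}H(x^{-q})\qquad\mbox{with}\qquad H(z)\;=\;\int_0^\infty\frac{z}{z+t}\,\sigma(dt).$$
\end{Lemm}

\begin{proof}
The first formula holds with $H(z)=e^{\delta z}W(z^{1-\al})$. This function is holomorphic on $\CC\setminus(-\infty,0]$, continuous on the closed upper half-plane and positive on $(0,\infty)$, and it vanishes at zero. In Wright's notation one has $W(y)=\phi(-\al,0;-y)$, and Theorem 1 in \cite{Wr} gives $W(y)=O(Y^{1/2}e^{-Y})$ at infinity with $Y=\delta y^{1/(1-\al)}$, uniformly on closed subsectors of $|\arg y|<\min(\pi,3\pi(1-\al)/2)$. Hence $H(z)=O(|z|^{1/2})$ uniformly on $|\arg z|\le\pi$. On the other hand, \eqref{Series} yields
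$$\im H(te^{\ii\pi})\;=\;\frac{e^{-\delta t}}{\pi}\sum_{n\ge 1}\frac{\Ga(1+n\al)\sin^2(\pi n\al)}{n!}\;t^{n(1-\al)}\;>\;0$$
for $t>0$. By the Phragm\'en-Lindel\"of principle, $\im H\ge 0$ on the upper half-plane. Thus $H$ is a complete Bernstein function, and it has neither a constant nor a linear term.
\end{proof}

We finally describe the factors of which $\varphi_\nu$ will be made. Let us call a positive function $F$ on $(0,\infty)$ {\em admissible} if $-F'/F$ is the Laplace transform of a $C^1$ function $k_F$ such that
$$k_F(x)\;\ge\;0\qquad\mbox{and}\qquad k_F'(x)\;\le\;C\,(1+x^{-1})$$
on $(0,\infty)$, for some constant $C$. Admissible functions are LCM, and the bound on the derivative will only serve for the last statement of Theorem B. The class is closed under products and dilations of the variable, and it contains $\lbd^{-\kappa}$ for $\kappa\ge 0$. It also contains every non-zero Stieltjes function $S$, because \eqref{Expo} gives $k_S(x)=x\int_0^\infty e^{-xt}\eta(t)dt$ and $k_S'(x)\le 1/x$.

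\begin{Lemm}
\label{Blocks}
Let $\al\in(1/2,1)$ and $c\in\CC\setminus\{0\}$.

{\em (a)} If $\re c\le 0$, the function $\lbd^{-2\al}\,|\lbd^\al-c|^2$ is admissible.

{\em (b)} If $|\arg c|\ge\pi\al/2$, the function $\lbd^{-2}\,|\lbd^\al-c|^2$ is admissible.
\end{Lemm}

\begin{proof}
(a) The first passage time of the stable subordinator above $x$ is distributed as $x^\al\Z_\al^{-\al}$. Above an independent exponential level with parameter $\lbd$, it is exponential with parameter $\lbd^\al$. This gives
$$\int_0^\infty e^{-\lbd x}\,\esp\big[e^{cx^\al\Z_\al^{-\al}}\big]\,dx\;=\;\frac{\lbd^{\al-1}}{\lbd^\al-c}\cdot$$
For the function $F$ under consideration, we deduce
$$k_F(x)\;=\;2\al\,\esp\big[1-\re e^{cx^\al\Z_\al^{-\al}}\big]\;\ge\;0\qquad\mbox{and}\qquad |k_F'(x)|\;\le\;2\al^2|c|\,\esp[\Z_\al^{-\al}]\,x^{\al-1}.$$

(b) If $\re c\le 0$, it suffices to multiply the function in (a) by $\lbd^{-2(1-\al)}$. Otherwise we may suppose $c=e^{\ii\theta}$ with $\theta\in[\pi\al/2,\pi/2)$, by dilation and conjugation. Set $\zeta=e^{\ii\theta/\al}$ and observe that $\theta/\al\in[\pi/2,\pi)$. The function
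$$S(\lbd)\;=\;\frac{(\lbd^\al-c)(\lbd^\al-\bar c)}{(\lbd-\zeta)(\lbd-\bar\zeta)}$$
has removable singularities at $\zeta$ and $\bar\zeta$. It is hence holomorphic and bounded on $\CC\setminus(-\infty,0]$, and it is positive on $(0,\infty)$. Since $\sin(2\pi\al)<0$ and $\cos\theta>0$, we have
$$\im S(te^{\ii\pi})\;=\;\frac{t^{2\al}\sin(2\pi\al)-2t^\al\cos\theta\,\sin(\pi\al)}{|t+\zeta|^2}\;<\;0$$
for $t>0$. By the maximum principle, $S$ is a Stieltjes function. The remaining factor $F(\lbd)=\lbd^{-2}|\lbd-\zeta|^2$ has $k_F(x)=2-2\re e^{\zeta x}$, and it is admissible because $\re\zeta\le 0$.
\end{proof}

\section{Proof of Theorem A}

By Proposition \ref{Easy}, only the case $\al>1/2$ and $\nu>1$ has to be considered.

\subsection{A zero-free half-plane} The condition $\al\in[1/2,2/3]$ means $q\in[1,2]$. Both bounds on $q$ are used in the next lemma.

\begin{Lemm}
\label{Hyper}
For every $q\in[1,2]$, $a,b>0$ and $\theta\in(0,\pi/2)$, the integral
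$$I(a,b,\theta)\;=\;\frac{1}{\ii}\int_\rl e^{-a\cosh(\xi-\ii\theta)\,-\,b\cosh(q\xi)}\,\sinh(q\xi)\,d\xi$$
is a positive real number.
\end{Lemm}

\begin{proof}
The function $C(z)=\cosh(q^{-1}\operatorname{arccosh}z)$ is holomorphic on $\CC\setminus(-\infty,-1]$ and positive on $(0,\infty)$. Now $\cosh$ maps the half-strip $\{\re\xi>0,\ 0<\im\xi<\pi\}$ conformally onto the upper half-plane, and this half-strip is stable under division by $q\ge 1$. Hence $C$ is a complete Bernstein function, and $e^{-aC}$ is CM, bounded and non-constant. By Bernstein's theorem there is a finite positive measure $\mu$ on $[0,\infty)$, not concentrated at zero, such that
$$e^{-a\cosh\xi}\;=\;\int e^{-s\cosh(q\xi)}\,\mu(ds),\qquad\xi\in\rl.$$
Let $K_0,K_1$ be the Macdonald functions, and recall that $2K_0(R)=\int_\rl e^{-R\cosh\xi}d\xi$. For real $\tau$ we obtain
\begin{equation}
\label{K0}
J(\tau)\;:=\;\int_\rl e^{-a\cosh(\xi-\tau)\,-\,b\cosh(q\xi)}\,d\xi\;=\;\frac{2}{q}\int K_0(R_s(\tau))\,\mu(ds)
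\end{equation}
with
$$R_s(\tau)^2\;=\;s^2+b^2+2sb\cosh(q\tau)\;=\;(s+be^{q\tau})(s+be^{-q\tau}).$$
The first integral in \eqref{K0} is holomorphic on the strip $|\im\tau|<\pi/2$. On this strip one has $|\im(q\tau)|<\pi$ because $q\le 2$. The two factors of $R_s(\tau)^2$ have hence arguments in $(-\pi,\pi)$ with opposite signs, and they are bounded away from zero, uniformly in $s\ge 0$ and locally uniformly in $\tau$. Since $K_0$ is bounded on $\{\re R>0,\ |R|\ge\eps\}$ for every $\eps>0$, the second integral in \eqref{K0}, taken with the principal square root, is holomorphic on the strip as well. So \eqref{K0} holds on the whole strip.

An integration by parts shows $J'(\ii\theta)=-\ii bq\,I(a,b,\theta)$. Differentiating the right-hand side of \eqref{K0}, we get
$$I(a,b,\theta)\;=\;\frac{2\sin(q\theta)}{q}\int\frac{s\,K_1(R_s(\ii\theta))}{R_s(\ii\theta)}\,\mu(ds).$$
This is positive since $R_s(\ii\theta)=|s+be^{\ii q\theta}|>0$ and $q\theta\in(0,\pi)$.
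\end{proof}

\begin{Propo}
\label{Free}
For every $\al\in[1/2,2/3]$ and $\nu\in\rl$, the function $\varphi_\nu$ has no zero in $\{\re\lbd>0\}$.
\end{Propo}

\begin{proof}
By conjugation and positivity on the real axis, we may take $\lbd=\rho e^{\ii\theta}$ with $\rho>0$ and $\theta\in(0,\pi/2)$. Set $g(x)=x^{\nu-1}e^{-\delta x^{-q}}$ and let $G$ be the Laplace transform of $g$. It is enough to show that
$$D\;=\;\varphi_\nu(\lbd)\,G(\bar\lbd)\,-\,\varphi_\nu(\bar\lbd)\,G(\lbd)$$
is not zero. By Lemma \ref{Four},
$$D\;=\;\int_0^\infty\!\!\int_0^\infty e^{-\lbd x-\bar\lbd y}\,g(x)g(y)\left(H(x^{-q})-H(y^{-q})\right)dx\,dy,$$
and the integral converges absolutely. Substitute $x=ue^{-\xi}$, $y=ue^{\xi}$ and write $v=u^{-q}$. Then $dx\,dy=2u\,du\,d\xi$,
$$\lbd x+\bar\lbd y\;=\;2\rho u\cosh(\xi-\ii\theta),\qquad g(x)g(y)\;=\;u^{2\nu-2}e^{-2\delta v\cosh(q\xi)},$$
and
\begin{eqnarray*}
H(ve^{q\xi})-H(ve^{-q\xi})&=&\int_0^\infty\frac{2vt\,\sinh(q\xi)}{v^2+t^2+2vt\cosh(q\xi)}\,\sigma(dt)\\
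&=&\sinh(q\xi)\int_0^\infty e^{-s\cosh(q\xi)}\,m_v(s)\,ds
\end{eqnarray*}
with $m_v(s)=\int_0^\infty e^{-s(v^2+t^2)/(2vt)}\sigma(dt)>0$. Fubini's theorem and Lemma \ref{Hyper} give
$$\frac{D}{2\ii}\;=\;\int_0^\infty\!\!\int_0^\infty u^{2\nu-1}\,m_v(s)\,I(2\rho u,\,2\delta v+s,\,\theta)\,ds\,du\;>\;0.$$
\end{proof}

\subsection{A finite factorization} In this paragraph, $\al\in(1/2,1)$ and $\nu>1$ are arbitrary. We define a holomorphic function $P$ on the sector $|\arg w|<\pi\al/2$ by
\begin{equation}
\label{DefP}
\varphi_\nu(\lbd)\;=\;\lbd^{\al-\nu}\,e^{-\lbd^\al}\,P(\lbd^\al).
\end{equation}

\begin{Lemm}
\label{Cut}
The function $P$ has an analytic continuation to $|\arg w|<3\pi/2$. Uniformly on $|\arg w|\le\pi$, it tends to a positive limit at zero and
\begin{equation}
\label{Infty}
P(w)\;=\;\al^\nu w^{\nu-1}\left(1+\frac{A}{w}+O(|w|^{-2})\right),\qquad A\;=\;\frac{\nu(\nu-1)(1-\al)}{2\al}\;>\;0,
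\end{equation}
at infinity. If $\nu$ is an integer, then $P$ is a polynomial of degree $\nu-1$. Otherwise,
\begin{equation}
\label{Sign}
\frac{\im\left(e^{-\ii\pi(\nu-1)}P(te^{\ii\pi})\right)}{\sin(\pi\nu)}\;>\;0\qquad\mbox{for every }t>0.
\end{equation}
\end{Lemm}

\begin{proof}
Set $h(s)=1-(1-s)^{1/\al}$. Since $1<1/\al<2$, the function $h(s)/s$ is holomorphic on $\CC\setminus[1,\infty)$, vanishes neither there nor on the two sides of the slit, and tends to infinity at infinity. Hence $\chi(s)=(s/h(s))^\nu$, chosen positive on $(-\infty,1)$, is holomorphic and bounded on $\CC\setminus[1,\infty)$. It is continuous at $1$, and
$$\chi(s)\;=\;\al^\nu\left(1+\frac{\nu(1-\al)}{2\al}\,s+O(s^2)\right)\qquad\mbox{as }s\to 0.$$
For $\lbd>0$, the inversion formula for the Laplace transform of $x^{\nu-1}$, which converges absolutely, implies
$$\varphi_\nu(\lbd)\;=\;\frac{\Ga(\nu)}{2\ii\pi}\int_{\re z=\lbd/2}\varphi_1(\lbd-z)\,z^{-\nu}\,dz.$$
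We substitute $z=\lbd h(s)$, so that $\varphi_1(\lbd-z)dz=we^{-w(1-s)}ds$ with $w=\lbd^\al$. The new path crosses the real axis inside $(0,1)$ and goes to infinity in the directions $\pm(\pi-\pi\al/2)$. By Cauchy's theorem,
\begin{equation}
\label{Loop}
P(w)\;=\;\frac{\Ga(\nu)}{2\ii\pi}\int_{\mathcal L}e^{ws}\,s^{-\nu}\,\chi(s)\,ds,
\end{equation}
where $\mathcal L$ is Hankel's loop, made of the two sides of the negative half-line and of a circle of radius $\eps<1$. If $\nu$ is an integer, the integral is a residue at zero and $P$ is a polynomial of degree $\nu-1$.

For $|\beta|<\pi$, rotate $\mathcal L$ so that $\arg s$ runs from $-\pi-\beta$ to $\pi-\beta$. The integral \eqref{Loop} then converges on $|\arg w-\beta|<\pi/2$, and this gives the analytic continuation. Watson's lemma for loop integrals - see Chapter 4 in \cite{O} - yields \eqref{Infty}. Since $s^{-\nu}\chi(s)=O(|s|^{-\nu})$ at infinity with $\nu>1$, dominated convergence shows that $P$ has a limit at zero on each of these sectors. The limits agree because the sectors overlap, and they are positive by \eqref{Zero}.

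It remains to prove \eqref{Sign}. For $w=te^{\ii\pi}$ we take $\beta=\pi\al$, so that the loop surrounds the half-line directed by $\omega=e^{\ii\pi(1-\al)}$. Notice that $\re\omega>0$. By Cauchy's theorem, we can replace this half-line by the broken line $[0,1]\cup(1+\omega\rl^+)$. On the outgoing side of the new loop, $s^{-\nu}\chi(s)=h(s)^{-\nu}$ is positive, since $h>0$ on $(0,1]$ and
$$h(1+\omega y)\;=\;1+y^{1/\al},\qquad y\ge 0.$$
On the incoming side the integrand is multiplied by $e^{2\ii\pi\nu}$, and on the circle we have $s=\eps e^{\ii(\vartheta-\pi)}$ with $|\vartheta|\le\pi$. Using $1-e^{2\ii\pi\nu}=2\ii\, e^{\ii\pi(\nu-1)}\sin(\pi\nu)$, we obtain
\begin{eqnarray*}
\frac{e^{-\ii\pi(\nu-1)}P(te^{\ii\pi})}{\Ga(\nu)}&=&\frac{\eps^{1-\nu}}{2\pi}\int_{-\pi}^{\pi}e^{\ii(1-\nu)\vartheta+t\eps e^{\ii\vartheta}}\chi(-\eps e^{\ii\vartheta})\,d\vartheta\\
&&+\;\frac{\sin(\pi\nu)}{\pi}\left(\int_\eps^1\frac{e^{-ts}}{h(s)^{\nu}}\,ds\;+\;e^{-t}\int_0^\infty\frac{\omega\,e^{-t\omega y}}{(1+y^{1/\al})^{\nu}}\,dy\right).
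\end{eqnarray*}
The first two integrals are real, the first one by the symmetry $\vartheta\mapsto-\vartheta$. In the third one, we write $\Ga(\nu)(1+y^{1/\al})^{-\nu}=\int_0^\infty a^{\nu-1}e^{-a(1+y^{1/\al})}da$. The left-hand side of \eqref{Sign} then becomes
$$e^{-t}\int_0^\infty a^{\nu-1}e^{-a}\,p_a(t)\,da\qquad\mbox{with}\qquad p_a(t)\;=\;\frac{1}{\pi}\,\im\int_0^\infty\omega\,e^{-t\omega y-ay^{1/\al}}\,dy.$$
The substitution $z=-\omega y=ye^{-\ii\pi\al}$ shows
$$p_a(t)\;=\;\frac{1}{2\ii\pi}\int_{\infty e^{-\ii\pi\al}}^{\infty e^{\ii\pi\al}}e^{tz+az^{1/\al}}\,dz\;=\;\frac{1}{2\ii\pi}\int_{-\ii\infty}^{\ii\infty}e^{tz+az^{1/\al}}\,dz,$$
where both paths go through the origin. The rotation is justified because $\re z\le 0$ and $\re z^{1/\al}\le|z|^{1/\al}\cos(\pi/(2\al))<0$ on $\pi/2\le|\arg z|\le\pi\al$. We recognize $p_a$ as the density of a spectrally positive stable distribution with index $1/\al\in(1,2)$. Such a density is positive on the whole line \cite{Z}, and \eqref{Sign} follows.
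\end{proof}

We can now factorize $\varphi_\nu$. Reading infinite divisibility from the boundary values on a cut is a classical method \cite{IK}. As in \cite{FS}, the LCM property will come from an inequality on the boundary argument, and we will not need this argument to be monotone.

\begin{Propo}
\label{Facto}
The function $P$ has finitely many non-real zeroes $c_1,\bar c_1,\ldots,c_n,\bar c_n$ in $|\arg w|<\pi$, counted with multiplicity, and one has $2n<\nu$. Moreover,
\begin{equation}
\label{Prod}
\varphi_\nu(\lbd)\;=\;e^{-\lbd^\al}\,\lbd^{-\kappa_0}\,F_0(\lbd)\,\prod_{j=1}^n\frac{|\lbd^\al-c_j|^2}{\lbd^2}
\end{equation}
on $(0,\infty)$, where $F_0$ is admissible and $\kappa_0$ is as follows.

{\em (a)} If $\sin(\pi\nu)\le 0$, then $\kappa_0=(1-\al)(\nu-2n)$.

{\em (b)} If $\sin(\pi\nu)>0$, then $\kappa_0=(1-\al)(\nu-2n)-\al$, and $\re c_j<0$ for some $j$.
\end{Propo}

\begin{proof}
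Suppose first that $\nu$ is an integer. The polynomial $P$ is positive on $[0,\infty)$, so that it has $m=\nu-1-2n\ge 0$ negative zeroes $-t_1,\ldots,-t_m$. Then \eqref{Prod} follows from \eqref{DefP} with $\kappa_0=\nu-\al-\al m-2n=(1-\al)(\nu-2n)$ and $F_0(\lbd)=\al^\nu\prod_i(1+t_i\lbd^{-\al})$, which is a product of Stieltjes functions.

Suppose next that $\nu$ is not an integer. By Lemma \ref{Cut}, on $|\arg w|\le\pi$ the function $P$ does not vanish near zero, near infinity, or on the two sides of the cut. It is also positive on $(0,\infty)$. Hence it has finitely many zeroes, which come in non-real conjugate pairs. Set again $m=\nu-1-2n$ and write
$$P(w)\;=\;\al^\nu\,w^m\,e^{L(w)}\,\prod_{j=1}^n(w-c_j)(w-\bar c_j),$$
where $L$ is holomorphic on $\CC\setminus(-\infty,0]$, real on $(0,\infty)$, and continuous up to both sides of $(-\infty,0)$. Uniformly on $|\arg w|\le\pi$, the function $L(w)+m\log w$ has a real limit at zero, and \eqref{Infty} gives
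\begin{equation}
\label{LInf}
L(w)\;=\;\Big(A+2\sum_{j=1}^n\re c_j\Big)\,w^{-1}\;+\;O(|w|^{-2})
\end{equation}
at infinity. Consequently, the continuous function $\eta(t)=\pi^{-1}\im L(te^{\ii\pi})$ satisfies $\eta(0+)=-m$ and $\eta(t)=O(t^{-2})$ at infinity. Cauchy's formula on a keyhole contour yields
\begin{equation}
\label{Cauchy}
L(w)\;=\;-\int_0^\infty\frac{\eta(t)}{w+t}\,dt.
\end{equation}
Now \eqref{Sign} means that $\sin(\pi\eta(t))$ has the strict sign of $\sin(\pi\nu)$ for every $t>0$. In particular $\eta$ never takes an integer value. Since it tends to zero at infinity, there are only two possibilities.

If $\sin(\pi\nu)<0$, then $-1<\eta<0$. Hence $m\ge 0$, and $S=e^L$ is a Stieltjes function by \eqref{Expo} and \eqref{Cauchy}. This gives \eqref{Prod} with $F_0(\lbd)=\al^\nu S(\lbd^\al)$ and $\kappa_0=(1-\al)(\nu-2n)$.

If $\sin(\pi\nu)>0$, then $0<\eta<1$. Hence $m\ge-1$, and the inequality is strict because $m$ is not an integer. This time $e^{-L}$ is a Stieltjes function, and so is $S(w)=e^{L(w)}/w$. This gives \eqref{Prod} with $F_0(\lbd)=\al^\nu S(\lbd^\al)$ and $\kappa_0=(1-\al)(\nu-2n)-\al$. Comparing \eqref{LInf} with \eqref{Cauchy} as $w\to+\infty$, we finally get
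$$2\sum_{j=1}^n\re c_j\;=\;-A\,-\int_0^\infty\eta(t)\,dt\;<\;0.$$
In all cases $\nu-2n=m+1>0$, and the proof is complete.
\end{proof}

\begin{Rem}
The proof shows that for non-integer $\nu$, the number of zeroes of $P$ in $|\arg w|<\pi$ is the even integer nearest to $\nu-1$. In the limiting case $\al=1/2$, the function $P$ is a multiple of $w^{\nu-1/2}e^wK_{\nu-1/2}(w)$, and this is Macdonald's classical count of the zeroes of $K_{\nu-1/2}$ - see Section 15.7 in \cite{Wa}.
\end{Rem}

\subsection{The positive part} By Lemma \ref{Tilt} and Proposition \ref{Easy}, the following result implies all the assertions of infinite divisibility in Theorem A.

\begin{Propo}
\label{Main}
Suppose that $\al\in(1/2,2/3]$ and $\nu>1$, or that $\al\in(1/2,1)$ and $\nu\in(1,2]$. Then there exist $\kappa>0$ and an admissible function $F$ such that
$$\varphi_\nu(\lbd)\;=\;e^{-\lbd^\al}\,\lbd^{-\kappa}\,F(\lbd).$$
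\end{Propo}

\begin{proof}
If $\nu\in(1,2]$, we are in case (a) of Proposition \ref{Facto} with $n=0$, and \eqref{Prod} is the required formula. Suppose now $\al\le 2/3$. By Proposition \ref{Free} and \eqref{DefP}, we have $|\arg c_j|\ge\pi\al/2$ for every $j$. All the factors of the product in \eqref{Prod} are hence admissible, by Lemma \ref{Blocks} (b). This concludes in case (a), where $\kappa_0>0$.

In case (b) we may suppose $\re c_1<0$. We replace the first factor of the product by $\lbd^{-2\al}|\lbd^\al-c_1|^2$, which is admissible by Lemma \ref{Blocks} (a). The exponent $\kappa_0$ is then replaced by
$$\kappa\;=\;\kappa_0+2(1-\al)\;=\;(1-\al)(\nu-2n)\,+\,(2-3\al)\;>\;0.$$
\end{proof}

\subsection{The negative part} Let $\al>2/3$, that is $q>2$. By Lemma \ref{Tilt}, we must show that $\varphi_\nu$ is not LCM when $\nu$ is large enough. Lemma \ref{Four} and the change of variable $x=\nu^{-1/q}s$ give
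$$\nu^{\nu/q}\,\varphi_\nu(\nu^{1/\al}z)\;=\;\int_0^\infty e^{\nu(\log s-zs-\delta s^{-q})}\,H(\nu s^{-q})\,\frac{ds}{s}$$
for every $\nu\ge 1$ and $z>0$. It is clear from the integral representation of $H$ that $H(u)\le H(\nu u)\le\nu H(u)$. The convergence of $L^\nu$ norms to the supremum norm therefore implies
$$\left(\nu^{\nu/q}\,\varphi_\nu(\nu^{1/\al}z)\right)^{1/\nu}\;\to\;e^{\Phi(z)},\qquad\Phi(z)\;=\;\max_{s>0}\left(\log s-zs-\delta s^{-q}\right),$$
as $\nu\to\infty$. The maximum is attained at a unique point $s(z)=-\Phi'(z)$, which is determined by
\begin{equation}
\label{Inv}
s(Z(y))\;=\;\frac{1}{y}\qquad\mbox{with}\qquad Z(y)\;=\;y+\delta q\,y^{q+1},\qquad y>0.
\end{equation}

Assume that $\varphi_\nu$ is LCM along some sequence $\nu\to\infty$. Then $e^\Phi$ is LCM, so that $s(z)$ is CM and extends holomorphically to $\{\re z>0\}$. By the identity theorem, \eqref{Inv} holds on the connected component $\Omega$ of the open set $\{y\in\CC\setminus(-\infty,0]:\ \re Z(y)>0\}$ which contains $(0,\infty)$. Consider the point
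$$y_*\;=\;(\delta q(q+1))^{-1/q}\,e^{\ii\pi/q},$$
where $Z'(y_*)=0$. Since $\pi/q<\pi/2$ and $Z(y)\sim y$ at zero, the set $\Omega$ contains the small sector $\{0<|y|<\eps,\ 0\le\arg y\le\pi/q\}$ for some $\eps>0$. On the segment $(0,y_*]$, the number $Z(y)=y(1-\delta q|y|^q)$ is non-zero and has argument $\pi/q$. Hence $y_*\in\Omega$. Differentiating \eqref{Inv} at $y_*$ leads to $0=-y_*^{-2}$, which is absurd. This completes the proof of Theorem A. \qed

\section{Proof of Theorem B}

The implication (i) $\Rightarrow$ (ii) is Proposition \ref{Easy}. By Lemma \ref{Tilt} the GGC property does not depend on $\gamma$, which gives (ii) $\Rightarrow$ (iii).

To prove (iii) $\Rightarrow$ (i), suppose that (iii) holds with $\al>1/2$ and $\nu>1$. Letting $\gamma\to 0$ in Lemma \ref{Tilt}, we see that the measure in \eqref{Spec} has a non-increasing density $k$. Therefore
$$\frac{\lbd\,\varphi_{\nu+1}(\lbd)}{\varphi_\nu(\lbd)}\;=\;-\frac{\lbd\,\varphi_\nu'(\lbd)}{\varphi_\nu(\lbd)}\;=\;\int_0^\infty e^{-x}\,k(x/\lbd)\,dx$$
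is non-decreasing in $\lbd$, and by \eqref{Zero} its limit at zero is $\nu-\al$. It follows that $\lbd^{\nu-\al}\varphi_\nu(\lbd)$ is non-increasing, and hence bounded by $a_1\Ga(\nu-\al)$. In other words,
\begin{equation}
\label{Neg}
\int_0^\infty e^{-\lbd x}\,x^\nu\left(f_\al(x)-a_1x^{-1-\al}\right)dx\;\le\;0\qquad\mbox{for every }\lbd>0.
\end{equation}
By \eqref{Series} we have $f_\al(x)-a_1x^{-1-\al}\sim a_2x^{-1-2\al}$ at infinity, and $a_2>0$ because $\al>1/2$. If $\nu\ge 2\al$, the integral in \eqref{Neg} tends to $+\infty$ as $\lbd\to 0$, a contradiction. If $1<\nu<2\al$, we start from
$$\frac{\Ga(1-s/\al)}{\Ga(1-s)}\;=\;\int_0^1x^sf_\al(x)\,dx\;+\int_1^\infty x^s\left(f_\al(x)-a_1x^{-1-\al}\right)dx\;+\;\frac{a_1}{\al-s},$$
which holds for $s<\al$ and extends meromorphically to $\re s<2\al$. At $s=\nu$ the last term equals $-a_1\int_0^1x^{\nu-1-\al}dx$. Hence the integral in \eqref{Neg} tends to $\Ga(1-\nu/\al)/\Ga(1-\nu)$ as $\lbd\to 0$. This limit is positive, since both $1-\nu/\al$ and $1-\nu$ belong to $(-1,0)$, and we have again a contradiction.

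Suppose finally that $\al\in(1/2,2/3]$ and $\nu>1$. By Proposition \ref{Main}, the measure in \eqref{Spec} has the $C^1$ density
$$k(x)\;=\;\frac{\al\,x^{-\al}}{\Ga(1-\al)}\;+\;\kappa\;+\;k_F(x)\;\ge\;\kappa\;>\;0,$$
whose derivative
$$k'(x)\;\le\;-\frac{\al^2\,x^{-1-\al}}{\Ga(1-\al)}\;+\;C\,(1+x^{-1})$$
is bounded from above on $(0,\infty)$. By Lemma \ref{Tilt}, the random variable $\X_{\al,\nu,\gamma}$ is SD if and only if
$$\gamma\;\ge\;\gamma_{\al,\nu}\;:=\;\sup_{x>0}\,\frac{k'(x)}{k(x)}\cdot$$
This supremum is finite by the two preceding bounds, and it is positive because (iii) fails. \qed

\section{Miscellaneous}

\subsection{Normal modified stable distributions} These distributions were introduced in \cite{BNS} as an extension of the generalized hyperbolic distributions. Up to location and scale, they are the laws of
$$\Y_{\al,\nu,\gamma,\beta}\;=\;\beta\,\X_{\al,\nu,\gamma}\;+\;\sqrt{\X_{\al,\nu,\gamma}}\;{\bf N},\qquad\beta\in\rl,$$
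where the same copy of $\X_{\al,\nu,\gamma}$ appears twice and ${\bf N}$ is an independent standard Gaussian random variable.

\begin{Coro}
The random variable $\Y_{\al,\nu,\gamma,\beta}$ is {\em ID} for all $\nu,\gamma,\beta$ if and only if $\al\le 2/3$. For fixed $\nu$, it is {\em SD} for all $\gamma,\beta$ if and only if $\al\le 1/2$ or $\nu\le 1$.
\end{Coro}

\begin{proof}
This random variable is a Brownian motion with drift $\beta$ taken at the independent time $\X_{\al,\nu,\gamma}$. It is ID if this time is ID, by subordination, and it is SD if this time is SD, by a theorem of Sato \cite{S}. Conversely, $\beta^{-1}\Y_{\al,\nu,\gamma,\beta}$ converges in law to $\X_{\al,\nu,\gamma}$ as $\beta\to\infty$, and both classes are weakly closed. It remains to apply Theorems A and B.
\end{proof}

\subsection{The case of an integer $\nu$} Here infinite divisibility reduces to an algebraic condition, for every index $\al>1/2$.

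\begin{Coro}
\label{Integer}
Let $\al\in(1/2,1)$ and let $\nu\ge 2$ be an integer. Then $\X_{\al,\nu,\gamma}$ is {\em ID} if and only if the polynomial $P$ of \eqref{DefP} has no zero in the sector $|\arg w|<\pi\al/2$.
\end{Coro}

\begin{proof}
An LCM function extends to $\{\re\lbd>0\}$ as the exponential of a holomorphic function, which shows that the condition is necessary. It is sufficient by Proposition \ref{Facto} (a) and Lemma \ref{Blocks} (b).
\end{proof}

This leads to a counterexample which can be checked by hand. For $\nu=4$, four differentiations of $e^{-\lbd^\al}$ give $P(w)=\al\,Q(\al w)$ with
$$Q(y)\;=\;y^3+6(1-\al)\,y^2+(1-\al)(11-7\al)\,y+(1-\al)(2-\al)(3-\al).$$
For $\al=19/20$ this is $Q(y)=y^3+0.3\,y^2+0.2175\,y+0.107625$. Since $Q(-0.4)>0$, there is a real root smaller than $-0.4$. The two other roots have a sum greater than $0.1$ and a product in $(0,0.27)$. They cannot be positive, so that they are conjugate, and their arguments $\pm\theta$ satisfy
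$$\cos\theta\;>\;\frac{0.05}{0.52}\;>\;\frac{\pi}{40}\;>\;\cos\frac{\pi\al}{2}\cdot$$
Hence $\X_{19/20,\,4,\,\gamma}$ is not ID, for any $\gamma>0$.

\begin{Rem}
For a fixed $\al>2/3$, Theorem A shows that the set of those $\nu$ for which $\X_{\al,\nu,\gamma}$ is ID contains $(-\infty,2]$ and is bounded from above, and Corollary \ref{Integer} characterizes its integer points. We do not know whether this set is a half-line.
\end{Rem}

\end{document}
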